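\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{thm}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\coh}{H}
\newcommand{\ot}{\otimes}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}

\title[Kummer Subspaces]
{Kummer Subspaces of Division Algebras of Prime Degree}
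\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a Kummer subspace of a central division algebra of prime degree
$p$, over any field $F$, has dimension at most $p+1$. We show that the
subspaces attaining this bound are exactly the standard ones, $Fx\oplus F[x]y$
with $yx=qxy$ for a primitive $p$th root of unity $q\in F$. The bound was
previously known for $p\leq 3$, for monomial subspaces, and for generic symbol
algebras. The proof attaches a rank variety to a Kummer subspace over the
function field of the Severi--Brauer variety. As an application we determine
the forms of degree $p$ in more than $p$ variables whose Clifford algebra maps
to a division algebra of degree $p$.
\end{abstract}

\maketitle

\section{Introduction}

The pure quaternions form a three-dimensional space of noncentral elements with
central squares. Its analogue in a central division $F$-algebra $A$ of prime
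degree $p$ is a {\it Kummer subspace}: a subspace $V$ with $V\cap F=0$ and
$v^p\in F$ for all $v\in V$. Such subspaces arise from representations of the
Clifford algebras of forms of degree $p$ introduced by Roby \cite{Ro}.
If $yx=qxy$ for a primitive $p$th root of unity $q$, then
$$
  Fx\oplus F[x]y
$$
is a Kummer subspace of dimension $p+1$, which we call {\it standard}. Matzri
used these spaces, and their analogues in tensor products of symbol algebras, to
bound the symbol length in the Brauer group of a $C_m$ field \cite{Ma}. His
bounds depend on the dimension of the available Kummer subspaces, and this
raised the question of whether larger ones exist.

For $p=3$ the question concerns isotropic subspaces of a quadratic form, and
the maximal Kummer subspaces were classified by Matzri and Vishne \cite{MV}.
Chapman, Grynkiewicz, Matzri, Rowen, and Vishne treated every $p$ for subspaces
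spanned by monomials $x^iy^j$ \cite{CGMRV}. They showed that these lie in
standard subspaces, and deduced by a valuation argument that $p+1$ is the
maximal dimension in the {\it generic} symbol algebra. Generic tensor products
of symbol algebras of degrees 3 and 4 were handled in the same spirit in
\cite{Ch,CU}. In an arbitrary division algebra there is no reduction to
monomials, and to our knowledge the bound $p+1$ has remained open for every
$p\geq 5$.

In this paper we prove the bound for all primes, all division algebras of
degree $p$, and all fields (Theorem \ref{thm:bound}). We then show that every
Kummer subspace of dimension $p+1$ is standard (Theorem \ref{thm:standard}).
The maximal dimension in a cyclic division algebra of degree $p$ is therefore
$p+1$ if $F$ contains a primitive $p$th root of unity, and $p$ otherwise
(Corollary \ref{cor:max}). A consequence for Clifford algebras is given in
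Corollary \ref{cor:clifford}.

Our method comes from representation theory. Carlson's rank variety \cite{C}
records the cyclic shifted subgroups over which a module fails to be free.
Pevtsova and Witherspoon extended it to quantum elementary abelian groups
\cite{PW}, using the fact that a linear combination of suitably $q$-commuting
nilpotent elements again defines a map from $k[t]/(t^{\ell})$. The same
$q$-binomial identity is responsible for the standard Kummer subspaces. We
observe that {\it every} Kummer subspace carries a linear family of such maps
once $A$ is split generically, and so has a rank variety (Definition
\ref{defn:rank}). As in the rank two case of Dade's Lemma \cite[\S3]{PW}, which
follows \cite{BCR}, a pencil in this family must degenerate somewhere. Here it
does so over an extension of degree less than $p$, and this is incompatible
with Karpenko's theorem that the Severi--Brauer variety is incompressible
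\cite{Ka}. The classification requires a version of that theorem for coherent
sheaves, which we prove in an appendix.

We do not treat division algebras of composite degree. In particular we make no
claim about the expected bound $np+1$ for a tensor product of $n\geq 2$ symbol
algebras.

\vspace{.1in}

Throughout, $p$ is a prime and $A$ is a central division algebra of degree $p$
over a field $F$, which is then infinite. For an extension $E/F$ we write
$V_E=V\ot_FE$. The algebra $A_E$ is either split or a division algebra, and it
is a division algebra if $[E:F]$ is finite and prime to $p$. The rank of an
element of $A_E$ is its rank as a matrix over a splitting field. We refer to
\cite{GS} for standard facts on central simple algebras and Severi--Brauer
varieties.

\section{Kummer subspaces and the Severi--Brauer variety}\label{sec:kummer}

Call a subspace $V\subset A$ {\it $p$-central} if $v^p\in F$ for all $v\in V$.
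Thus a Kummer subspace is a $p$-central subspace that meets $F$ trivially. We
begin with the known examples.

\begin{lem}\label{lem:examples}
\begin{itemize}
\item[(i)] Let $A=\bigoplus_{i=0}^{p-1}Ly^i$ be a cyclic algebra. Then $Ly$ is
a Kummer subspace of dimension $p$.
\item[(ii)] Let $x,y\in A^{\times}$ satisfy $yx=qxy$, where $q\in F$ is a
primitive $p$th root of unity. Then $Fx\oplus F[x]y$ is a Kummer subspace of
dimension $p+1$.
\end{itemize}
\end{lem}

\begin{proof}
(i) For $a\in L$ we have $(ay)^p=N_{L/F}(a)\,y^p\in F$.

(ii) The field $L=F[x]$ has degree $p$, and the spaces $Ly^i$ are distinct
eigenspaces for conjugation by $x$. So $A=\bigoplus Ly^i$. The elements $x^p$
and $y^p$ commute with $x$ and $y$, and hence are central. Since
$(ay)x=qx(ay)$, the $q$-binomial formula gives, as in \cite[Lem.\ 2.1]{PW},
\begin{equation}\label{eqn:standard}
  (cx+ay)^p=c^px^p+N_{L/F}(a)\,y^p \qquad (c\in F,\ a\in L).
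\end{equation}
\end{proof}

For a $p$-central subspace $V$, let $f$ be the form of degree $p$ on $V$ given
by $f(v)=v^p$.

\begin{lem}\label{lem:form}
Let $V$ be a $p$-central subspace, and let $E/F$ be a field extension.
\begin{itemize}
\item[(i)] For $w\in V_E$ we have $w^p=f(w)$. In particular, every
noninvertible element of $V_E$ is nilpotent.
\item[(ii)] If $V$ is Kummer, then $w\in V_E$ has reduced characteristic
polynomial $T^p-f(w)$.
\item[(iii)] If $V$ is Kummer and $\dim V\geq 2$, then $f$ and $f-1$ are
irreducible over $F$.
\end{itemize}
\end{lem}

\begin{proof}
Parts (i) and (ii) are polynomial identities in $w$, so it is enough to check
them on $V$. There (i) is the definition. For (ii), a nonzero $w\in V$
generates a field of degree $p$, so its minimal polynomial is $T^p-f(w)$.

(iii) A factor of $f$ of positive degree less than $p$ would have a nontrivial
zero over an extension $E$ of degree less than $p$. This would give a nonzero
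nilpotent element in the division algebra $A_E$. The restriction of $f-1$ to a
line $Fw$ is $f(w)T^p-1$, which is irreducible of degree $p$. Hence $f-1$ is
irreducible too.
\end{proof}

Let $X$ be the Severi--Brauer variety of $A$. Its $E$-points are the left
ideals of codimension $p$ in $A_E$. It is geometrically integral of dimension
$p-1$, and $X(E)\neq\emptyset$ if, and only if, $A_E$ is split. Let $\cA$ be
the quotient of $A\ot\cO_X$ by the universal ideal. This is a vector bundle of
rank $p$ with a left action of $A$ and a nowhere vanishing section $1$.

Put $K=F(X)$, and fix an isomorphism $A_K\cong\End_K(S)$ with $\dim_KS=p$.
Sending a line in $S$ to its annihilator gives identifications
$$
  X_K=\PP(S),\qquad \cA_K=S\ot\cO(1).
$$
The generic point of $X$ determines a $K$-point of $\PP(S)$, and we fix a
vector $u\in S$ spanning this line. The fibre of $\cA$ at the generic point is
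identified with $S$ by $a\mapsto au$. The notation $X,\cA,K,S,u$ is used for
the rest of the paper.

\section{Rank varieties}\label{sec:rank}

In this section $V$ is any $p$-central subspace of $A$. For an $F$-subspace
$W\subset V$, let
$$
  N(W)=\{e\in W_K\mid eu=0\}.
$$
By Lemma \ref{lem:form}(i), each $e\in N(W)\ot_K\overline{K}$ satisfies $e^p=0$,
and so defines an algebra map
$$
  \tau_e:\overline{K}[t]/(t^p)\rightarrow A_{\overline{K}},\qquad t\mapsto e.
$$
These maps take the place of the cyclic shifted subgroups. The restriction of
$S\ot_K\overline K$ along $\tau_e$ is free exactly when $e$ is a single Jordan
block, that is, when $\rank e=p-1$.

\begin{defn}\label{defn:rank}
The {\em rank variety} of $W$ is the closed subset
$$
  R(W)=\{[e]\in\PP(N(W))\mid \rank e\leq p-2\}
$$
defined over $K$ by the minors of size $p-1$.
\end{defn}

The first lemma says that a pencil cannot miss the rank variety. The bundles in
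its proof are the ones used by Benson and Pevtsova for modules of constant
Jordan type \cite[\S2]{BP}.

\begin{lem}\label{lem:pencil}
If $\dim_KN(W)\geq 2$, then $R(W)$ has a closed point of degree at most $p-1$
over $K$.
\end{lem}

\begin{proof}
Choose a $K$-line $\PP^1\subset\PP(N(W))$. If it lies in $R(W)$ we are done.
Otherwise some minor restricts to a nonzero binary form of degree $p-1$, which
vanishes on $R(W)\cap\PP^1$. So it suffices to show that this intersection is
not empty.

Suppose it is empty. Let $\theta:S\ot\cO\rightarrow S\ot\cO(1)$ be the map of
bundles on $\PP^1$ which is $e$ on the fibre at $[e]$. It is a single Jordan
block on every fibre. Thus $\cK_i=\Ker\theta^i$ is a subbundle of rank $i$, and
$\theta$ induces isomorphisms
$$
  \cK_{i+1}/\cK_i\cong(\cK_i/\cK_{i-1})(1)\qquad(1\leq i\leq p-1).
$$
The bundle $\cK_1$ is spanned by the constant vector $u$, and so has degree
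$0$. It follows that $\deg\cK_p=0+1+\cdots+(p-1)>0$. This is impossible, as
$\cK_p=S\ot\cO$.
\end{proof}

The next result points in the opposite direction.

\begin{prop}\label{prop:nopoint}
The rank variety $R(V)$ has no closed point of degree at most $p-1$ over $K$.
\end{prop}

\begin{proof}
Suppose it has one. Choose an $F$-subspace $W\subset V$ of least dimension such
that $R(W)$ has a closed point $z$ of degree at most $p-1$.

We claim that $R(W)$ is finite. For a hyperplane $W'\subset W$ we have
$\dim N(W')\geq\dim N(W)-1$. By Lemma \ref{lem:pencil} and minimality, $\dim
N(W)\leq 2$. If $R(W)$ were infinite, it would be the whole line $\PP(N(W))$. A
nonzero element of $N(W')$ would then give a $K$-point of $R(W')$, contrary to
minimality. This proves the claim.

Now consider the closed subset
$$
  J=\{(I,[e])\in X\times\PP(W)\mid e\in I,\ \rank e\leq p-2\}.
$$
Its fibre over the generic point of $X$ is $R(W)$. By the claim, any point of
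$J$ over the generic point of $X$ has a residue field of transcendence degree
$p-1$ over $F$.

Let $E$ be the residue field of $z$. Let $z_0$ be the image of $z$ in $\PP(W)$,
with residue field $E_0\subset E$. The point $z_0$ is represented by a nonzero
element $e\in W_{E_0}$ of rank at most $p-2$. Thus $A_{E_0}$ is split, and the
fibre of $J$ over $z_0$ is the projective space $\PP(\Ker e)$ over $E_0$, of
dimension at least $1$. Let $z^*$ be the generic point of this fibre. Since $z$
lies in the closure of $z^*$, the point $z^*$ also lies over the generic point
of $X$. Therefore
$$
  p-1=\trdeg_FF(z^*)=\trdeg_FE_0+\dim\PP(\Ker e).
$$
So $E_0$ is a splitting field of transcendence degree at most $p-2$, contained
in an extension $E$ of $K$ of degree at most $p-1$. This contradicts Corollary
\ref{cor:incompressible} of the appendix.
\end{proof}

Comparing the two results gives the bound.

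\begin{thm}\label{thm:bound}
Let $V$ be a $p$-central subspace of $A$. Then $\dim_KN(V)\leq1$, and any
nonzero element of $N(V)$ has rank $p-1$. Consequently
$$
  \dim_FV\leq p+1.
$$
If $F$ has characteristic $p$ and $V$ is Kummer, then $\dim_FV\leq p$.
\end{thm}

\begin{proof}
The first assertion follows from Lemma \ref{lem:pencil} and Proposition
\ref{prop:nopoint}. The bound follows because $N(V)$ is the kernel of the map
$V_K\rightarrow S$, $w\mapsto wu$. In characteristic $p$, the space $V\oplus F$
is again $p$-central, and we may apply the bound to it.
\end{proof}

\begin{rem}
The split algebra behaves quite differently. If $F$ contains a primitive $p$th
root of unity $q$, then the matrix $\operatorname{diag}(1,q,\ldots,q^{p-1})$
and the strictly upper triangular matrices span a $p$-central subspace of
$M_p(F)$ of dimension $1+p(p-1)/2$.
\end{rem}

\section{Degrees of eigenlines}\label{sec:degrees}

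We now turn to the case of equality. In this section, and in Lemmas
\ref{lem:line} and \ref{lem:commute} below, $p$ is odd and $V$ is a Kummer
subspace of dimension $p+1$. By Theorem \ref{thm:bound}, the characteristic of
$F$ is not $p$, and the map $V_K\rightarrow S$ is surjective. Its kernel is
spanned by an element $e$ of rank $p-1$. Choose $v\in V_K$ with $vu=u$, and put
$$
  b_t=v+te,
$$
where $t$ is an indeterminate. As $b_tu=u$, Lemma \ref{lem:form} shows that
$b_t$ has characteristic polynomial $T^p-1$.

Let $\mu_p$ be the group of $p$th roots of unity in $\overline F$. For
$\zeta\in\mu_p$, let $s_{\zeta}(t)$ be a vector spanning $\Ker(b_t-\zeta)$
whose coordinates are relatively prime polynomials in $K(\mu_p)[t]$. Define
$$
  \delta(\zeta)=\deg_ts_{\zeta}(t).
$$
This is the degree of the morphism from $\PP^1$ to $\PP(S)$ given by
$s_{\zeta}$.

\begin{lem}\label{lem:delta}
\begin{itemize}
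\item[(i)] $\delta(1)=0$, and $0\leq\delta(\zeta)\leq p-1$ for all $\zeta$.
\item[(ii)] $\delta$ is not identically zero.
\item[(iii)] If $\delta(\zeta)>0$, then the leading coefficient of
$s_{\zeta}(t)$ is a multiple of $u$.
\end{itemize}
\end{lem}

\begin{proof}
We may take $s_1=u$. The line $\Ker(b_t-\zeta)$ is spanned by a column of the
adjugate of $b_t-\zeta$, whose entries have degree at most $p-1$. This proves
(i). If all $s_{\zeta}$ were constant, then $b_t$ would be constant and $e$
would be $0$, so (ii) holds. For (iii), the highest power of $t$ in the
equation $b_ts_{\zeta}=\zeta s_{\zeta}$ shows that the leading coefficient is
killed by $e$.
\end{proof}

Let $Y\subset V$ be the affine hypersurface $f=1$, which is integral by Lemma
\ref{lem:form}(iii). If $\zeta\in\mu_p\cap F$, there is a morphism
$$
  \pi_{\zeta}:Y\rightarrow X,\qquad w\mapsto A(w-\zeta).
$$
Over a splitting field it sends $w$ to its $\zeta$-eigenline. The generic fibre
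of $\pi_1$ consists of those $w$ with $wu=u$, that is, it is the affine line
$t\mapsto b_t$ over $K$. In particular $b_t$ is the generic point of $Y$.

\begin{prop}\label{prop:additive}
For all $\zeta,\eta\in\mu_p$,
$$
  \delta(\zeta\eta)\equiv\delta(\zeta)+\delta(\eta)\pmod p.
$$
\end{prop}

\begin{proof}
The degree of $F(\mu_p)$ over $F$ is prime to $p$. Extending scalars to this
field preserves our hypotheses and does not change $\delta$, so we may assume
$\mu_p\subset F$.

Let $Z$ be the closure in $\PP(V\oplus F)\times X^{\mu_p}$ of the graph of
$(\pi_{\zeta})_{\zeta\in\mu_p}$. It is an integral projective variety
containing $Y$ as a dense open subset, and each $\pi_{\zeta}$ extends to $Z$.
Scalar multiplication by $\eta\in\mu_p$ extends to an automorphism of $Z$, and
\begin{equation}\label{eqn:symmetry}
  \pi_{\zeta\eta}\circ\eta=\pi_{\zeta}.
\end{equation}

For $\xi\in\mu_p$, let $C_{\xi}$ be the generic fibre of
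$\pi_{\xi}:Z\rightarrow X$. The curve $C_1$ is an integral projective curve
over $K$ containing the line $t\mapsto b_t$ as a dense open subset. By
(\ref{eqn:symmetry}), each $C_{\xi}$ is isomorphic to $C_1$. Each $\pi_{\zeta}$
induces a $K$-morphism $C_{\xi}\rightarrow X_K=\PP(S)$. The pullback of
$\cO(1)$ has degree $\delta(\zeta)$ when $\xi=1$, and hence by
(\ref{eqn:symmetry}) it has degree $\delta(\zeta\xi^{-1})$ in general.

Although $\cO(1)$ is not defined over $F$, the sheaf
$$
  \cL_{\zeta}=\mathcal{H}om_A(\pi_1^*\cA,\pi_{\zeta}^*\cA)
$$
is a line bundle on $Z$. Indeed over any splitting field it becomes
$\pi_{\zeta}^*\cO(1)\ot\pi_1^*\cO(-1)$. Apply Lemma \ref{lem:euler} of the
appendix to the morphism $\pi_{\xi}$ and the sheaves $\cL_{\zeta}$ and $\cO_Z$.
Modulo $p$ we obtain
\begin{eqnarray*}
  \chi(Z,\cL_{\zeta})-\chi(Z,\cO_Z)
  &\equiv&\chi(C_{\xi},\cL_{\zeta})-\chi(C_{\xi},\cO_{C_{\xi}})\\
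  &=&\deg(\cL_{\zeta}|_{C_{\xi}})\ =\ \delta(\zeta\xi^{-1})-\delta(\xi^{-1}).
\end{eqnarray*}
The left side does not depend on $\xi$. Comparing $\xi=\eta^{-1}$ with $\xi=1$
gives the result.
\end{proof}

\begin{cor}\label{cor:root}
The field $F$ contains a primitive $p$th root of unity $q$ such that
$\delta(q^i)=i$ for $0\leq i\leq p-1$.
\end{cor}

\begin{proof}
By Proposition \ref{prop:additive} and Lemma \ref{lem:delta}, $\delta$ induces
an isomorphism $\mu_p\rightarrow\mathbb{Z}/p\mathbb{Z}$. So there is a unique
$q\in\mu_p$ with $\delta(q)=1$, and then $\delta(q^i)=i$. Since $b_t$ is
defined over $K(t)$, the function $\delta$ is invariant under
$\Gal(K(\mu_p)/K)$. Thus $q\in K$. As $F$ is algebraically closed in $K$, we
have $q\in F$.
\end{proof}

\section{Identification of the largest Kummer subspaces}\label{sec:ident}

In this section we recover the generators of a standard subspace from the
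eigenline of degree one. By Corollary \ref{cor:root} and Lemma
\ref{lem:delta}(iii), we may normalize $s_q$ so that
$$
  s_q(t)=s+tu,
$$
where $s\in S$ is a $q$-eigenvector of $v$. Let $\Gamma\subset\PP(S)$ be the
line spanned by $s$ and $u$. It is parametrized by $s_q$, with $t=\infty$
corresponding to $u$.

Let $\Omega\subset X$ be the open subset on which the natural map
$V\ot\cO_X\rightarrow\cA$ is surjective. It contains the generic point of $X$.

\begin{lem}\label{lem:line}
The line $\Gamma$ is contained in $\Omega_K$. In particular, $X\setminus\Omega$
has codimension at least $2$.
\end{lem}

\begin{proof}
On $\Gamma$, the map $V_K\ot\cO\rightarrow S\ot\cO(1)$ is surjective at the
point $u$. So its cokernel has finite length $n$, and its kernel is a line
bundle of degree $n-p$. The kernel lies in a trivial bundle, so $n\leq p$. If
$n=p$, it is spanned by a constant element of $V_K$ that kills both $u$ and
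$s$. This is impossible, since $N(V)=Ke$ and $e$ has rank $p-1$. Thus $n\leq
p-1$.

A point of $\Gamma\setminus\Omega_K$ therefore has a residue field $E$ with
$[E:K]\leq p-1$. Its image in $X$ is not the generic point, so the residue
field $E_0\subset E$ of that image is a splitting field of transcendence degree
at most $p-2$. This contradicts Corollary \ref{cor:incompressible}. The last
statement holds because a line meets every hypersurface of $\PP(S)$.
\end{proof}

\begin{lem}\label{lem:commute}
There is an element $x\in A\setminus F$ such that $wx-qxw$ commutes with $w$
for all $w\in V_{\overline F}$.
\end{lem}

\begin{proof}
Let $\cT=\cA/\cO_X\cdot1$. We have $\coh^0(X,\cA)=A$ and $\coh^1(X,\cO_X)=0$,
as can be checked over a splitting field. Hence $\coh^0(X,\cT)=A/F$. We will
find $x$ as a section of a line subbundle of $\cT|_{\Omega}$.

Locally on $\Omega$, lift the section $1$ of $\cA$ to a section $w$ of
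$V\ot\cO_X$. Then $w$ acts on $\cA$, fixing the section $1$, with
characteristic polynomial $T^p-1$. Its $q$-eigenspace maps isomorphically onto
a line subbundle of $\cT$. At the generic point, every lift has the form
$v+ce$, with $q$-eigenvector $s+cu\equiv s \pmod{Ku}$. So these local
subbundles agree on overlaps, and they define a line subbundle
$\cM\subset\cT|_{\Omega}$ whose generic fibre is spanned by the class of $s$.

For {\it every} point $w$ of $\pi_1^{-1}(\Omega)$, the $q$-eigenline of $w$
maps into the fibre of $\cM$ at $\pi_1(w)$. Indeed this is a closed condition,
and it holds at the generic point $b_t$.

We now bound the degree of $\cM_K$ on $\Gamma$, which makes sense by Lemma
\ref{lem:line}. The element $q^{-1}b_t$ fixes $s_q(t)$, and its $q$-eigenline
is spanned by $s_{q^2}(t)$. By Corollary \ref{cor:root}, $s_{q^2}$ has degree
$2$. It therefore defines a nonzero map on $\Gamma$,
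$$
  \cO(-2)\longrightarrow S\ot\cO\longrightarrow
  (S\ot\cO)/\cO(-1)=\cT_K(-1)|_{\Gamma},
$$
whose image lies in $\cM_K(-1)|_{\Gamma}$ by the previous paragraph. This map
vanishes at $t=\infty$ by Lemma \ref{lem:delta}(iii). Thus
$\deg\cM_K(-1)|_{\Gamma}\geq-1$, that is, $\deg\cM_K|_{\Gamma}\geq0$.

The complement of $\Omega_K$ in $\PP(S)$ has codimension at least $2$, so
$\cM_K\cong\cO(m)$ for some $m\geq0$. Hence $\cM_K$, and therefore $\cM$, has a
nonzero global section. This extends to a section of $\cT$ on $X$, represented
by some $x\in A\setminus F$. At the generic point we get
$$
  xu\in Ks+Ku.
$$

Put $\psi(w)=wx-qxw$. Since $b_tu=u$ and $b_ts\equiv qs$ modulo $u$, the vector
$\psi(b_t)u=b_txu-qxu$ is a multiple of $u$. So the commutator
$[\psi(b_t),b_t]$ kills $u$. In other words, the identity
$$
  [\psi(w),w]\,(1+w+\cdots+w^{p-1})=0
$$
holds at the generic point of $Y$, and hence on all of $Y$. Replace $w$ by
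$\zeta w$, cancel the factor $\zeta^2$, and sum over $\zeta\in\mu_p$. We obtain
$p\,[\psi(w),w]=0$ on $Y$. The multiples of points of $Y$ are dense in
$V_{\overline F}$, and the lemma follows.
\end{proof}

We can now prove the classification, with no restriction on $p$ or $F$.

\begin{thm}\label{thm:standard}
Let $V\subset A$ be a Kummer subspace of dimension $p+1$. Then there are
elements $z,y\in A^{\times}$ and a primitive $p$th root of unity $\omega\in F$
such that
$$
  yz=\omega zy\qquad\mbox{and}\qquad V=Fz\oplus F[z]y.
$$
\end{thm}

\begin{proof}
By Theorem \ref{thm:bound}, the characteristic is not $p$. If $p=2$, then $V$
is the space of pure quaternions, which has this form. Assume $p$ is odd, and
let $q$, $x$, and $\psi(w)=wx-qxw$ be as above.

Let $V^{\circ}\subset V$ be the open subvariety on which
$1,w,\ldots,w^{p-1}$ are linearly independent. Its complement lies in the
hypersurface $f=0$, which is irreducible by Lemma \ref{lem:form}(iii). The
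$K$-point $e$ lies both on this hypersurface and in $V^{\circ}$. So the
complement of $V^{\circ}$ has codimension at least $2$ in $V$.

For $w\in V^{\circ}$, the centralizer of $w$ is spanned by its powers. By Lemma
\ref{lem:commute},
$$
  \psi(w)=\sum_{i=0}^{p-1}c_i(w)w^i
$$
for unique regular functions $c_i$ on $V^{\circ}$. These extend to polynomials
on $V$, and $c_i$ is homogeneous of degree $1-i$. Thus $c_0$ is a linear form,
$c_1$ is a constant, and the other $c_i$ vanish. Replacing $x$ by
$x-c_1/(1-q)$, which is still not in $F$, we have
\begin{equation}\label{eqn:weyl}
  wx-qxw=c_0(w)\qquad\mbox{for all }w\in V.
\end{equation}

The kernel of $c_0$ has dimension at least $p$. Choose a nonzero element $y$ in
it, so that $yx=qxy$. An element $a\in A$ satisfies $ax=qxa$ if, and only if,
$ay^{-1}$ lies in the centralizer $F[x]$ of $x$. Since $\dim F[x]y=p$, we
conclude that $\Ker c_0=F[x]y$ and $c_0\neq0$.

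Choose $w\in V$ with $c_0(w)=1-q$, and put $z=x^{-1}$. Then $zx-qxz=1-q$, so
(\ref{eqn:weyl}) gives $w-z\in F[x]y\subset V$. Therefore $V=Fz\oplus F[z]y$,
and $yz=q^{-1}zy$.
\end{proof}

Theorems \ref{thm:bound} and \ref{thm:standard}, together with Lemma
\ref{lem:examples}, give the exact maximum.

\begin{cor}\label{cor:max}
Let $A$ be a cyclic division algebra of prime degree $p$ over $F$. The maximal
dimension of a Kummer subspace of $A$ is $p+1$ if $F$ contains a primitive
$p$th root of unity, and $p$ otherwise.
\end{cor}

\section{Clifford algebras of forms of degree $p$}

Let $g$ be a form of degree $p$ on a finite dimensional $F$-vector space $W$.
Its Clifford algebra $C(g)$ is the quotient of the tensor algebra of $W$ by the
relations $w^p=g(w)$, for $w\in W$. We say that $g$ is {\it nondegenerate} if
it does not factor through a proper quotient of $W$.

\begin{cor}\label{cor:clifford}
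Assume the characteristic of $F$ is not $p$. Let $g$ be a nondegenerate form of
degree $p$ with $\dim W>p$, and suppose there is an $F$-algebra map from $C(g)$
to the division algebra $A$. Then $\dim W=p+1$, and $F$ contains a primitive
$p$th root of unity. Moreover $A$ is a symbol algebra $(\alpha,\beta)$, and $g$
is isomorphic to the form
$$
  (c,a)\mapsto\alpha c^p+\beta N_{L/F}(a)
$$
on $F\oplus L$, where $L=F(\sqrt[p]{\alpha})$.
\end{cor}

\begin{proof}
The form $g$ factors through the image $V$ of $W$ in $A$. So $W\cong V$, and
$V$ is $p$-central. Suppose $1\in V$, and choose $w\in V\setminus F$. Then
$(1+w)^p-w^p\in F$ is an equation of degree $p-1$ for $w$ over $F$, which is
impossible. Thus $V$ is Kummer. Now apply Theorems \ref{thm:bound} and
\ref{thm:standard} and formula (\ref{eqn:standard}), with $\alpha=z^p$ and
$\beta=y^p$.
\end{proof}

\section{Appendix}

\subsection*{Euler characteristics over the Severi--Brauer variety}
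Here we prove the two facts about $X$ that were used above. Corollary
\ref{cor:incompressible} is a case of Karpenko's theorem \cite{Ka}. Degree
formulas for the Euler characteristic, of which Lemma \ref{lem:euler} is an
elementary instance, are due to Zainoulline \cite{Z} and Haution \cite{H}. We
claim no novelty for this material.

\begin{lem}\label{lem:euler}
Let $Z$ be a projective $F$-scheme, $\pi:Z\rightarrow X$ a morphism, and $C$
the generic fibre of $\pi$. For any coherent sheaf $\cG$ on $Z$,
$$
  \chi(Z,\cG)\equiv\chi(C,\cG|_C)\pmod p,
$$
where the left side is computed over $F$ and the right side over $K$.
\end{lem}

\begin{proof}
First let $Z=X$ and let $\pi$ be the identity, so that the right side is
$\rank\cG$. Let $P(n)=\chi(\PP(S),\cG_K(n))$ be the Hilbert polynomial.

For $1\leq n\leq p-1$, the algebra $A^{\ot n}$ acts on $\cG\ot\cA^{\ot n}$, and
hence on its cohomology. This algebra has degree $p^n$ and index $p$, so each
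of its finite dimensional modules has dimension divisible by $p^{n+1}$. Over
$K$, the sheaf $\cG\ot\cA^{\ot n}$ is a direct sum of $p^n$ copies of
$\cG_K(n)$. Therefore $p$ divides $P(n)$.

The polynomial $P$ has degree at most $p-1$, and the coefficient of $n^{p-1}$
is $(\rank\cG)/(p-1)!$. Taking the $(p-1)$st finite difference,
$$
  \rank\cG=\sum_{n=0}^{p-1}(-1)^{p-1-n}\binom{p-1}{n}P(n)
  \equiv P(0)=\chi(X,\cG)\pmod p.
$$

In general, the Leray spectral sequence and the case just proved give
$$
  \chi(Z,\cG)=\sum_i(-1)^i\chi(X,R^i\pi_*\cG)
  \equiv\sum_i(-1)^i\rank R^i\pi_*\cG\pmod p.
$$
By flat base change, $\rank R^i\pi_*\cG=\dim_K\coh^i(C,\cG|_C)$.
\end{proof}

\begin{cor}\label{cor:incompressible}
Let $E/K$ be a finite extension of degree prime to $p$. If $F\subset
E_0\subset E$ is an intermediate field that splits $A$, then
$\trdeg_FE_0=p-1$.
\end{cor}

\begin{proof}
The inclusion $K\subset E$ and a point of $X(E_0)$ define a morphism $\Spec
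E\rightarrow X\times X$. Let $Z$ be the closure of its image, with the reduced
structure. The first projection $Z\rightarrow X$ is dominant, and generically
finite of degree dividing $[E:K]$. By Lemma \ref{lem:euler}, $\chi(Z,\cO_Z)$ is
prime to $p$. By the same lemma, the second projection has nonempty generic
fibre. So the chosen $E_0$-point lies over the generic point of $X$, and
$\trdeg_FE_0\geq p-1$. The reverse inequality holds since $E_0\subset E$.
\end{proof}

\end{document}
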